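\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\title{\textbf{Uniqueness of the Mean Curvature Flow\\ under Sharp Growth Conditions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newenvironment{pf}[1][Proof]{\par\noindent{\it #1.} }{\hfill$\Box$\par\medskip}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\bn}{\bar\nabla}
\begin{document}
\maketitle

\begin{abstract}
We prove a uniqueness theorem for noncompact mean curvature flows of
arbitrary codimension. The second fundamental form of one solution may be
as large as $h(t)\omega(r)$, where $r$ is the ambient distance,
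$\int_0h<\infty$ and $\int^\infty 1/\omega=\infty$. For the other solution
the same bound is required of the mean curvature only. The ambient
curvature may be as large as $\omega(r)^2$, and nothing is assumed about
its derivatives or about the injectivity radius. In particular the bound
$Ct^{-\alpha}(1+r)$ is admissible for every $\alpha<1$, which goes beyond
the scaling invariant rate $\alpha=\frac12$. Examples show that the
condition on $\omega$ and the range of $\alpha$ are optimal. We also prove
a strong uniqueness theorem in which the second solution is only assumed to
be complete.
\end{abstract}

\section{Introduction}

Let $(\bar M^{\bar n},\bar g)$ be a complete connected Riemannian manifold
with distance $\bar d$. Fix $o\in\bar M$ and put $r=\bar d(o,\cdot)$. Let
$M^n$, $n<\bar n$, be a manifold without boundary. For an immersion of $M$
in $\bar M$ we write $A$ for the second fundamental form and $H=\tr A$ for
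the mean curvature vector, so that $|H|\le\sqrt n|A|$. By a \emph{solution}
of the mean curvature flow (MCF) we mean a smooth map
$X:M\times[0,T]\to\bar M$ such that each $X_t=X(\cdot,t)$ is an immersion
and
\begin{equation}
\frac{\partial}{\partial t}X(x,t)=H_X(x,t).
\end{equation}
It is \emph{complete} if all the metrics $g(t)=X_t^*\bar g$ are complete.

For compact $M$ a solution is determined by $X_0$. For noncompact $M$, Chen
and Yin \cite[Theorem 1.1]{CY} proved that two solutions with the same
complete initial data agree if both have bounded second fundamental form.
They assume that $\bar Rm$, $\bn\bar Rm$, $\bn^2\bar Rm$ are bounded and
that $inj(\bar M)>0$. Lee and Ma \cite{LM} obtained two extensions for
proper initial immersions. One has the same ambient hypotheses and allows
$|A|\le Ct^{-\alpha}$, $\alpha<\frac12$, for both solutions. The other
allows $|A|\le Ct^{-1/2}r^{1-\epsilon}$ for both solutions, and sublinear
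growth of $\bn^2\bar Rm$. In exchange it assumes a volume growth bound,
uniform continuity in time, and uniform equivalence of the evolving metrics
to the initial one. For Euclidean hypersurfaces see also Han \cite{Ha}, and
for uniqueness within the class of entire graphs see Daskalopoulos and Saez
\cite{DS}.

We call a solution $X$ \emph{space-time complete} if the metric
\begin{equation}\label{track}
X^*\bar g+dt^2=g(t)+(1+|H_X|^2)\,dt^2
\end{equation}
on $M\times[0,T]$ is complete. Our main result is the following.

\begin{thm}\label{main}
Let $h:(0,T]\to[1,\infty)$ be nonincreasing and
$\omega:[0,\infty)\to[1,\infty)$ nondecreasing, with
\begin{equation}\label{int}
\int_0^Th(t)\,dt<\infty,\qquad \int_0^\infty\frac{ds}{\omega(s)}=\infty .
\end{equation}
Let $\bar M$ be a complete Riemannian manifold whose sectional curvatures
satisfy $|\sec|\le\omega(r)^2$. Let $X$ and $Y$ be solutions of MCF on
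$M\times[0,T]$ with $X_0=Y_0$ and
\begin{equation}\label{hyp}
|A_X|\le h(t)\,\omega(r\circ X),\qquad |H_Y|\le h(t)\,\omega(r\circ Y)
\qquad\text{for }t>0 .
\end{equation}
Assume that $X_0$ is proper or, more generally, that $X$ is space-time
complete. Then $X=Y$ on $M\times[0,T]$.
\end{thm}

The solution $Y$ is not assumed to be complete, and its second fundamental
form is unrestricted. Two special cases make the comparison with earlier
work explicit.

\begin{cor}\label{special}
Two solutions $X,Y$ with $X_0=Y_0$ coincide in each of the following cases.

{\rm(a)} $X_0$ is complete, and $\sec$, $A_X$ and $H_Y$ are bounded.

{\rm(b)} $X_0$ is proper, $|\sec|\le C(1+r)^2$, and for some $\alpha<1$
\[
|A_X|\le Ct^{-\alpha}(1+r\circ X),\qquad |H_Y|\le Ct^{-\alpha}(1+r\circ Y).
\]
\end{cor}

Case (a) contains the theorem of Chen and Yin. Case (b) contains both
theorems of Lee and Ma for solutions that are smooth up to $t=0$. (Their
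theorem for $\alpha<\frac12$ also admits $C^3$ initial data, which we do
not consider.) The exponent $\alpha=\frac12$ corresponds to the bound
$|Rm|\le C/t$ under which Lee \cite{Le} proved uniqueness for the Ricci
flow.

As in \cite{CY}, uniqueness implies that symmetries persist.

\begin{cor}\label{sym}
Let $\bar M$ and $X$ be as in Theorem \ref{main}. If $\bar\sigma$ is an
isometry of $\bar M$ and $\sigma$ a diffeomorphism of $M$ with
$\bar\sigma\circ X_0=X_0\circ\sigma$, then
$\bar\sigma\circ X_t=X_t\circ\sigma$ for all $t\in[0,T]$.
\end{cor}

Neither condition in \eqref{int} can be omitted.

\begin{thm}\label{sharp}
{\rm(i)} Let $\omega\ge1$ be any nondecreasing function with
$\int_0^\infty ds/\omega<\infty$. There is a three-dimensional
Cartan--Hadamard manifold with $|\sec|\le\omega(r)^2$ containing a properly
embedded totally geodesic plane from which a nonstationary solution starts.
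This solution is properly embedded and has bounded second fundamental form.

{\rm(ii)} There is a nonstationary solution
$Y:\mathbb R\times[0,1]\to\mathbb R^2$ with $Y_0(y)=(y,0)$ and
$|A_Y|\le C/t$.
\end{thm}

Thus the condition on $\omega$ is necessary as well as sufficient, and
Corollary \ref{special}(b) fails for $\alpha=1$. Non-uniqueness caused by
the ambient geometry at infinity was exhibited earlier by Peachey \cite{Pe}
for the curve shortening flow. The point of (i) is the exact threshold
together with the bound on $A$. In (ii) a tip enters from infinity, as in
Ilmanen's example \cite[Example 7.3]{Il}; see also \cite{BBF}.

The solution in (ii) is not complete, and our last theorem shows that it
cannot be. We say that an immersion \emph{has a tube of radius $\delta_0$}
if its normal exponential map is injective on the vectors of length less
than $\delta_0$.

\begin{thm}\label{strong}
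Let $\bar M$ be complete with bounded sectional curvature. Let $X$ be a
solution on $M\times[0,T]$ with bounded second fundamental form, such that
$X_0$ is proper and every $X_t$ has a tube of a fixed radius $\delta_0>0$.
Then every complete solution $Y$ on $M\times[0,T]$ with $Y_0=X_0$ equals
$X$. In particular, every complete solution starting from an affine
subspace of $\mathbb R^{\bar n}$ is stationary.
\end{thm}

Here $Y$ need not be proper or embedded, and it need not satisfy any bound.
It follows that in the strong uniqueness theorem of Chen and Yin
\cite[Theorem 1.3]{CY} only one of the two solutions has to be properly
embedded, provided the other is complete (see Corollary \ref{short}). The
analogous statement that a complete Ricci flow from Euclidean space is
stationary was recently proved in all dimensions by Huang and Peng
\cite{HP}.

The proof in \cite{CY} uses the harmonic map flow and De Turck's trick, and
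the proof in \cite{LM} uses an energy. Both need derivative estimates for
both solutions. We use instead a single scalar, the squared normal distance
from $Y$ to $X$. At a length scale $\lambda$ on which $X$ and $\bar M$ have
bounded curvature, it is a subsolution of
$\partial_t-\Delta-C\lambda^{-2}$, whatever the curvature of $Y$ may be.
There are two difficulties. The coefficient $\lambda^{-2}$ is not
integrable in time. Also, since $X$ is only immersed, the distance makes
sense only as long as $Y$ can be lifted to a thin abstract tube around $X$,
whose radius tends to $0$ with $t$. We deal with both by a barrier on this
tube. It shows that a disturbance travels with speed at most $C/\lambda$,
and \eqref{int} says that at this speed nothing arrives from infinity.

Several ingredients come from earlier work. The use of the distance
function to a smooth flow in higher codimension goes back to Ambrosio and
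Soner \cite{AS}, and Hershkovits \cite{He} applied it to flows out of
Reifenberg sets. Rapid vanishing at $t=0$ is played against a
non-integrable coefficient in the local maximum principle of Lee and Tam
\cite{LT}. The support functions in Lemma \ref{support} are Calabi's device
\cite{Ca}. The condition on $\omega$ is the one known from stochastic
completeness \cite{Hs}. The Gronwall argument for Theorem \ref{strong} is
in the spirit of weak--strong uniqueness proofs such as \cite{FHLS}.

Section 2 contains the estimates for the normal distance. In Section 3 we
construct the tube and an exhaustion function on it. Theorem \ref{main} and
its corollaries are proved in Section 4, Theorem \ref{strong} in Section 5,
and Theorem \ref{sharp} in Section 6.

\section{Preliminary estimates}

Let $X$ be a solution and let $\nu\to M\times[0,T]$ be its normal bundle.
The points of $\nu$ are the triples $p=(x,t,v)$ with $v$ normal to $X_t$ at
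$x$. We call $x$ the base point of $p$. Define
\[
z(p)=\exp_{X(x,t)}v,\qquad E(p)=(z(p),t),\qquad f(p)=\tfrac12|v|^2 .
\]
Let $\cU\subset\nu$ be the open set on which $E:\nu\to\bar M\times[0,T]$ is
a local diffeomorphism. It contains the zero section. A function on $\cU$
is locally a function of $(z,t)$, and $\bn$ and $\partial_t$ will refer to
these variables.

\begin{lem}\label{dist}
There are constants $0<\ep\le1/(200\sqrt n)$ and $C_0>0$, depending only on
the dimensions, with the following property. Let $p=(x,t,v)$ and
$\lambda>0$. Suppose that $|v|\le\ep\lambda$, that
$|A_X|(x,t)\le\lambda^{-1}$, and that $|\sec|\le\lambda^{-2}$ along the
geodesic $\gamma(\sigma)=\exp(\sigma v)$, $0\le\sigma\le1$. Then
$p\in\cU$, the normal exponential map of $X_t$ has Jacobian at least
$\frac12$ at $p$, and at this point
\begin{equation}\label{first}
|\bn f|=|v|,\qquad \partial_tf=-\langle H_X,v\rangle,\qquad
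|\bn^2f|\le C_0 .
\end{equation}
Moreover, for every $n$-plane $P\subset T_{z(p)}\bar M$,
\begin{equation}\label{second}
\partial_tf-\tr_P\bn^2f\le C_0\lambda^{-2}f .
\end{equation}
\end{lem}

\begin{pf}
By scaling let $\lambda=1$. Identify the tangent spaces along $\gamma$ by
parallel transport. Let $\Pi$ and $\Pi^\perp$ be the projections onto the
tangent and normal spaces of $X_t$ at $x$. Define the symmetric map
$S=\Pi S\Pi$ by
$\langle S\xi,\xi'\rangle=\langle A_X(\xi,\xi'),v\rangle$ for tangent
$\xi,\xi'$. Then $\|S\|\le|v|$.

A variation of $(x,v)$ at fixed $t$, with horizontal part $\xi$ and
vertical part $\eta$, produces the Jacobi field $J$ with $J(0)=\xi$ and
$J'(0)=\eta-S\xi$. Since $|J''|\le|v|^2|J|$,
\[
J(1)=\big(I-S+O(|v|^2)\big)(\xi+\eta),\qquad
J'(1)=\big(\Pi^\perp-S+O(|v|^2)\big)(\xi+\eta).
\]
For small $\ep$ the first formula gives $p\in\cU$ and the Jacobian bound.
The function $f$ is the energy of $\gamma$, so the first variation formula
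gives
\[
df=\langle\gamma'(1),dz\rangle-\langle v,H_X\rangle\,dt .
\]
Hence $\bn f=\gamma'(1)$ and $\partial_tf=-\langle H_X,v\rangle=-\tr S$.
Differentiating $\bn f=\gamma'(1)$ along the variation shows that $\bn^2f$
maps $J(1)$ to $J'(1)$. As $\Pi^\perp S=0$,
\[
\bn^2f=\Pi^\perp-S+O(|v|^2).
\]
This proves \eqref{first}. Write $P$ also for the projection onto $P$, and
put $\vartheta=\tr(P\Pi^\perp)\ge0$. The map $\Pi(I-P)\Pi$ is nonnegative
with trace $n-\tr(P\Pi)=\vartheta$. Therefore
$|\tr((I-P)S)|\le|v|\vartheta$, and
\[
\partial_tf-\tr_P\bn^2f=-\vartheta-\tr\big((I-P)S\big)+O(|v|^2)
\le-(1-|v|)\vartheta+O(|v|^2).
\]
This gives \eqref{second}.
\end{pf}

Now let $Y$ be a second solution with $Y_0=X_0$. For each $y\in M$ the path
$t\mapsto(Y(y,t),t)$ has a unique maximal lift $t\mapsto Z(y,t)\in\cU$
through $E$ with $Z(y,0)=(y,0,0)$. Because $E|_{\cU}$ is a local
diffeomorphism, the domain $\cD\subset M\times[0,T]$ of $Z$ is relatively
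open, $Z$ is smooth, and a lift can be continued as long as it stays in a
compact subset of $\cU$.

From now on $\nabla$ and $\Delta$ belong to the metric $Y_t^*\bar g$. If
$\varphi$ is smooth on an open subset of $\cU$, the terms
$\langle\bn\varphi,H_Y\rangle$ cancel in the chain rule, and
\begin{equation}\label{chain}
(\partial_t-\Delta)(\varphi\circ Z)=\partial_t\varphi-\tr_P\bn^2\varphi,
\qquad P=dY_t(T_yM).
\end{equation}

\begin{lem}\label{initial}
For every compact $K\subset M$ there are $t_0,c_0>0$ such that
$K\times[0,t_0]\subset\cD$ and $f\circ Z\le e^{-c_0/t}$ on
$K\times(0,t_0]$.
\end{lem}

\begin{pf}
Let $V=\{|y|\le1\}$ be a closed coordinate ball. For small $t_0$ we have
$V\times[0,t_0]\subset\cD$, and Lemma \ref{dist} applies on
$Z(V\times[0,t_0])$ with a fixed $\lambda$. Thus $w=f\circ Z$ satisfies
$(\partial_t-\Delta)w\le Cw$ and $w(\cdot,0)=0$, and we may assume
$w\le1$. Put $\zeta=1-|y|^2$, so that $\Delta\zeta^2\ge-C\zeta$. Choose
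$\alpha>0$ with $8\alpha|\nabla\zeta|^2\le1$. For $\delta>0$ the function
$\phi=\exp(-\alpha\zeta^2/(t+\delta))$ equals $1$ on $\partial V$ and
satisfies
\[
(\partial_t-\Delta)\phi\ge
\alpha\Big(\frac{\zeta^2}{2(t+\delta)^2}-\frac{C\zeta}{t+\delta}\Big)\phi
\ge-C'\phi,
\]
with $C'$ independent of $\delta$. By the maximum principle
$w\le e^{(C+C')t}\phi$. Let $\delta\to0$, cover $K$ by finitely many balls
of the form $\{|y|<\frac12\}$, and decrease $t_0$.
\end{pf}

The next lemma shows that the tangential motion needs no separate estimate.

\begin{lem}\label{tangent}
Let $\Omega\subset M$ be open. Suppose that $Y(y,t)=X(\pi(y,t),t)$ on
$\Omega\times[0,t']$, where $\pi$ is smooth and $\pi(y,0)=y$. Then $X=Y$ on
$\Omega\times[0,t']$.
\end{lem}

\begin{pf}
Since $Y_t$ is an immersion, $\pi(\cdot,t)$ is a local diffeomorphism.
Hence $H_Y(y,t)=H_X(\pi(y,t),t)$. Differentiating the identity in $t$ gives
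$dX_t(\partial_t\pi)=0$, so $\partial_t\pi=0$.
\end{pf}

\begin{lem}\label{complete}
Assume \eqref{int} and the bound on $A_X$ in \eqref{hyp}. If $X_0$ is
proper, then $X:M\times[0,T]\to\bar M$ is proper and space-time complete.
If $X_0$ is complete and $A_X$ is bounded, then $X$ is space-time complete.
\end{lem}

\begin{pf}
Along each trajectory, $\int_0^{r(X(x,t))}ds/\omega$ changes by at most
$\sqrt n\int_0^Th$. So $X$ is proper if $X_0$ is. Since $X$ is
$1$-Lipschitz for the metric \eqref{track}, bounded sets for this metric
are then relatively compact. In the second case
$\partial_tg=-2\langle H_X,A_X\rangle$ gives $g(t)\ge e^{-CT}g(0)$.
\end{pf}

\section{The space-time tube}

In Sections 3 and 4 the hypotheses of Theorem \ref{main} are in force. By
Lemma \ref{complete}, $X$ is space-time complete. In particular every
$g(t)$ is complete. Let $\beta\ge4$ be a constant, to be fixed in
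\eqref{beta}. We first choose a scale $\lambda(t)$ and a radius $R(t)$ that
decreases with speed $\beta/\lambda$.

\begin{lem}\label{scale}
For every $D>0$ there are smooth functions $\lambda$ and $R$ on $(0,T]$,
with $R$ continuous on $[0,T]$, such that
\begin{gather}
0<\lambda\le\min\{1,\sqrt t\},\qquad 0\le\lambda\lambda'\le3,\qquad
\int_0^T\lambda^{-1}dt<\infty,\label{lam}\\
R'=-\beta/\lambda,\qquad R(T)=D,\qquad
h(t)\,\omega(R(t)+3\beta)\le1/\lambda(t).\label{rad}
\end{gather}
\end{lem}

\begin{pf}
Average $h(\sigma t)+(\sigma t)^{-1/2}$ against a smooth probability
density supported in $\frac12\le\sigma\le1$. This gives a smooth,
nonincreasing, integrable function $h_0\ge\max\{h,t^{-1/2}\}$. Put
\[
h_1(t)=t^{-2}\int_0^t2s\,h_0(s)\,ds=\int_0^12\sigma\,h_0(\sigma t)\,d\sigma .
\]
Then $h_1\ge h_0$, $\int_0^Th_1\le2\int_0^Th_0$, and
$0\le-h_1'\le2h_1/t\le2h_1^3$.

Let $\chi$ be a smooth probability density with compact support in
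$[3\beta,\infty)$ and $\int|\chi'|\le1/\beta$. Put
$q(s)=\int\chi(\sigma)\,\omega(s+\sigma)^{-1}d\sigma$. Then
\[
0<q(s)\le1/\omega(s+3\beta),\qquad -1/\beta\le q'\le0,\qquad
\int_0^\infty q=\infty .
\]
So we can define $R$ on $[0,T]$, and then $\lambda$, by
\[
\int_D^{R(t)}q(s)\,ds=\beta\int_t^Th_1,\qquad \lambda=q(R)/h_1 .
\]
Then \eqref{rad} holds, $\int_0^T\lambda^{-1}=(R(0)-D)/\beta$, and
$\lambda\lambda'=-\beta q'(R)/h_1-q(R)^2h_1'/h_1^3\in[0,3]$.
\end{pf}

By \eqref{rad}, at time $t>0$ we have
\begin{equation}\label{bounds}
|\sec|\le\lambda^{-2},\quad |A_X|\le\lambda^{-1},\quad |H_Y|\le\lambda^{-1}
\quad\text{in the region }\{r\le R(t)+3\beta\}.
\end{equation}
Define the tube
\[
\cN=\{p=(x,t,v)\in\nu:\ t>0,\ |v|<\ep\lambda(t),\ r(z(p))<R(t)+2\beta\}.
\]
Lemma \ref{dist} applies at each point of $\cN$ with $\lambda=\lambda(t)$.
Thus $\cN\subset\cU$, and
\[
G=z^*\bar g+d\tau^2,\qquad \tau(t)=\int_0^t\lambda^{-1},
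\]
is a Riemannian metric on $\cN$, locally isometric to the product of
$\bar M$ with an interval. By \eqref{first}, \eqref{lam} and \eqref{rad},
the functions
\begin{equation}\label{lip}
\lambda,\ \ R,\ \ r\circ z,\ \ |v|\quad
\text{have $G$-Lipschitz constants at most}\quad 3,\ \ \beta,\ \ 1,\ \ \sqrt{n+1}.
\end{equation}

Fix a nonempty compact set $K\subset M$, put
$a=\max_{K\times[0,T]}r\circ X$, and take $D\ge a+2$. Let $d$ be the
$G$-distance in $\cN$ from $\Gamma=\{(x,t,0):x\in K,\ t>0\}$, and set
\[
\rho=a+\sqrt{1+d^2}.
\]
On components of $\cN$ that miss $\Gamma$ we have $\rho=\infty$. On the
others $\rho$ is $1$-Lipschitz. Note that $r\circ z\le\rho$.

We have no bound on the derivative of $H_X$, and hence no uniform Lipschitz
bound for the projection of $\cN$ to $M\times[0,T]$. A bound at the scale
$\lambda$ is enough for the following lemma.

\begin{lem}\label{proper}
For each $L<\infty$, the base points of $\{\rho\le L\}$ lie in a compact
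subset of $M$. Consequently, for each $t_0>0$ the set
\[
\cK(t_0)=\{p\in\cN:\ t\ge t_0,\ \rho\le R(t),\ |v|\le\ep\lambda(t)/2\}
\]
is compact.
\end{lem}

\begin{pf}
Let $p(\sigma)=(x(\sigma),t(\sigma),v(\sigma))$ be a path in $\cN$ that
starts at $(x_1,t_1,v_1)$ and has length at most $\ep\lambda_1$, where
$\lambda_1=\lambda(t_1)$. We claim that $(x(\sigma),t(\sigma))$ stays
within distance $\lambda_1$ of $(x_1,t_1)$ in the metric \eqref{track}.

Let $I=\{t\in(0,T]:|\tau(t)-\tau(t_1)|\le\ep\lambda_1\}$ and
$o_1=X(x_1,t_1)$. Then $t(\sigma)\in I$. By \eqref{lip}, for $t\in I$ we
have $\lambda(t)\le2\lambda_1$ and
$B_{\bar M}(o_1,\lambda_1)\subset\{r\le R(t)+3\beta\}$. So \eqref{bounds}
holds on this ball. In particular $\exp_{o_1}$ is a local diffeomorphism on
$\hat B=\{w\in T_{o_1}\bar M:|w|<\lambda_1\}$. Give $\hat B$ the
pulled-back metric. By the Gauss lemma $|w|$ is the distance from the
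origin, and paths from $o_1$ of length less than $\lambda_1$ lift to
$\hat B$.

Let $e$ be the exponential map of $g(t_1)$ at $x_1$ and let
$V=\{\xi\in T_{x_1}M:|\xi|\le\lambda_1/10\}$. By the Gauss equation the
curvature of $g(t_1)$ on $e(V)$ is at most $2\lambda_1^{-2}$, so $e$ is a
local diffeomorphism on $V$. For $(\xi,t)\in V\times I$, follow the path
$s\mapsto X(e(s\xi),t_1)$, $0\le s\le1$, and then the trajectory
$X(e(\xi),\cdot)$ from time $t_1$ to time $t$. The second part has length
at most $\sqrt n\,\ep\lambda_1$. The endpoints of the lifts define a
continuous map $\hat X:V\times I\to\hat B$ with
$\exp_{o_1}\hat X(\xi,t)=X(e(\xi),t)$.

The curve $s\mapsto\hat X(s\xi,t_1)$ has speed $|\xi|$ and acceleration at
most $|\xi|^2/\lambda_1$. It lies in $\{|w|\le\lambda_1/10\}$, where the
Hessian of $\frac12|w|^2$ is at least $\frac9{10}$ by Hessian comparison.
Hence $\frac{d^2}{ds^2}\frac12|\hat X(s\xi,t_1)|^2\ge\frac45|\xi|^2$, and
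\begin{equation}\label{chord}
|\hat X(\xi,t)|\ge\tfrac12|\xi|-\sqrt n\,\ep\lambda_1
\qquad\text{on }V\times I .
\end{equation}

Lift $x(\sigma)$ through $e$ to a path $\xi(\sigma)$ starting at $0$, for
as long as the lift stays in $V$. Lift the geodesic with initial vector
$v(\sigma)$ to $\hat B$, starting at $\hat X(\xi(\sigma),t(\sigma))$, and
call its endpoint $\hat z(\sigma)$. Then $\hat z$ is a continuous lift of
$z(p(\sigma))$ that starts at $v_1$, so $|\hat z|\le2\ep\lambda_1$. Since
$|v(\sigma)|\le2\ep\lambda_1$, we get
$|\hat X(\xi(\sigma),t(\sigma))|\le4\ep\lambda_1$. By \eqref{chord},
\[
|\xi(\sigma)|\le10\sqrt n\,\ep\lambda_1\le\lambda_1/20 .
\]
So the lift never reaches $\partial V$ and exists for all $\sigma$. The
distance in the claim is at most
$\lambda_1/20+(\sqrt n+1)\ep\lambda_1\le\lambda_1$, as asserted.

A point with $\rho\le L$ is joined to $\Gamma$ by a path of length at most
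$L$. Cut this path into successive pieces of length $\ep\lambda(t_i)$,
where $t_i$ is the time at the start of the $i$-th piece; the last piece
may be shorter. There are finitely many pieces, because $\lambda$ has a
positive minimum on the path. By the claim, the endpoint projects to within
distance $L/\ep+1$ of $K\times[0,T]$. Space-time completeness gives the
first assertion.

It follows that $\cK(t_0)$ is relatively compact in $\nu$. Its limit points
satisfy $t\ge t_0$, $|v|\le\ep\lambda/2$ and $r\circ z\le R$. So they lie
in $\cN$, and hence in $\cK(t_0)$.
\end{pf}

\begin{lem}\label{support}
There is a constant $C_1$, depending only on the dimensions, with the
following property. Let $p\in\cN$ satisfy $\rho\le R$ and
$|v|\le\ep\lambda/2$. Then there is a smooth function $\rho_p\ge\rho$ near
$p$ such that, at $p$,
\[
\rho_p=\rho,\qquad |\bn\rho_p|\le1,\qquad
|\partial_t\rho_p|\le\lambda^{-1},\qquad
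\bn^2\rho_p\le C_1\lambda^{-1}\bar g .
\]
\end{lem}

\begin{pf}
Let $\lambda_1$ be the value of $\lambda$ at $p$ and let
$c=\ep/(20\sqrt{n+1})$. By \eqref{lip}, on the closed $G$-ball of radius
$2c\lambda_1$ about $p$ we have
\[
\sqrt t\ge\lambda\ge\tfrac9{10}\lambda_1,\qquad
|v|\le\tfrac23\ep\lambda,\qquad r\circ z\le R+\beta,
\]
and $\rho$ is bounded. By Lemma \ref{proper} this ball is compact. So there
is a point $p'$, joined to $p$ by a minimizing geodesic of length
$\ell_0=\min\{c\lambda_1,d(p)\}$, with $d(p)=d(p')+\ell_0$. In the
variables $(z,\tau)$ this geodesic has the form
\[
\sigma\mapsto\big(\exp_{z'}(\sigma w),\ \tau'+\sigma(\tau-\tau')\big),
\qquad 0\le\sigma\le1,
\]
where $(z',\tau')$ corresponds to $p'$. By \eqref{bounds} it has no
conjugate points. The geodesics given by nearby values of $(w,\tau)$ lift
to paths in $\cN$ from $p'$, and their endpoints make $(w,\tau)$ a
coordinate system near $p$. Put $\ell=(|w|^2+(\tau-\tau')^2)^{1/2}$. Then
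$d\le d(p')+\ell$, with equality at $p$. Also $\ell^2$ is smooth,
$|d\ell|_G=1$ where $\ell>0$, and $\bn^2(\ell^2/2)\le2\bar g$ at $p$ by
Hessian comparison. Set
\[
\rho_p=a+\sqrt{1+(d(p')+\ell)^2}.
\]
If $\ell_0<c\lambda_1$, then $d(p')=0$, so $\rho_p$ is smooth and
$\bn^2\rho_p\le2\bar g$. Otherwise $\ell(p)=c\lambda_1$, so $\rho_p$ is
smooth and $\bn^2\rho_p\le(1+2/(c\lambda_1))\bar g$. In both cases
$|d\rho_p|_G\le1$. Take $C_1=3/c$.
\end{pf}

\section{Proof of the uniqueness theorem 1.1}

The constants $\ep$, $C_0$ and $C_1$ do not depend on $\beta$. We now fix
\begin{equation}\label{beta}
\beta=4+C_0+nC_1+8(\sqrt n+1)/\ep .
\end{equation}
On $\cN$ define
\[
u=\frac{16f}{\ep^2\lambda^2}=\frac{8|v|^2}{\ep^2\lambda^2},\qquad
b=\exp\frac{\rho-R}{\lambda}.
\]
Thus $u\le2$ means $|v|\le\ep\lambda/2$. In this section functions on $\cN$
are composed with $Z$ without change of notation, and $\partial_t$ is taken
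at fixed $y$. Let
\[
\cG=\{(y,t)\in\cD:\ t>0,\ Z(y,s)\in\cN\text{ and }\rho(Z(y,s))\le R(s)
\text{ for all }s\in(0,t]\}.
\]
While it is in $\cN$, the path $Z(y,\cdot)$ has $G$-speed at most
$2/\lambda$, by \eqref{bounds}. Since $R'=-\beta/\lambda$,
\begin{equation}\label{mono}
\rho-R\ \text{ is nondecreasing along }Z(y,\cdot)
\text{ as long as this path stays in }\cN .
\end{equation}

\begin{prop}\label{barrier}
We have $u\le b$ on $\cG$.
\end{prop}

\begin{pf}
Fix $0<\delta<1$ and put
\[
m(t)=\exp\Big(-(C_0+1)\int_t^T\lambda^{-2}\Big),\qquad B=b+\delta m .
\]
Then $B\le2$ on $\cG$. It suffices to show that $u<B$ on $\cG$.

\emph{Step 1: small times.} If $(y,t)\in\cG$, then $\rho(Z(y,s))\le R(0)$
for $0<s\le t$, and $Z(y,s)\to(y,0,0)$ as $s\to0$. By Lemma \ref{proper},
$y$ lies in a fixed compact set $K_1$. Let $K_2$ be a compact neighborhood
of $K_1$. Since $\lambda$ is nondecreasing,
$t/\lambda(t)\le\int_0^t\lambda^{-1}\to0$ as $t\to0$. Therefore
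\[
\lambda(t)^{-1}=o(1/t),\qquad
\int_t^T\lambda^{-2}\le\lambda(t)^{-1}\int_0^T\lambda^{-1}=o(1/t).
\]
By Lemma \ref{initial} there is $t_0>0$ such that
$K_2\times[0,t_0]\subset\cD$ and
\begin{equation}\label{start}
16\,\ep^{-2}\lambda^{-2}f\circ Z<\delta m\qquad\text{on }K_2\times(0,t_0].
\end{equation}

\emph{Step 2: a first point of contact.} Suppose that $u\ge B$ somewhere in
$\cG$, and let $t_1\ge t_0$ be the infimum of the times at which this
happens. Choose $(y^j,t^j)\in\cG$ with $t^j\to t_1$, where $t^j$ is the
first time at which $u=B$ along $Z(y^j,\cdot)$. We may assume that
$y^j\to y_1\in K_1$. For $0<s\le t^j$ we have $u(y^j,s)\le2$, so
$Z(y^j,s)\in\cK(s)$. In the limit, $Z(y_1,s)\in\cK(s)$ for every
$s\in(0,t_1]$ at which it is defined. For $s\ge t_0$ this confines the lift
to the compact set $\cK(t_0)\subset\cU$, so it is defined up to time $t_1$.
Hence $(y_1,t_1)\in\cG$, and $u=B$ there.

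Lemma \ref{support} applies at $p=Z(y_1,t_1)$. Let $b_p$ and $B_p$ be
obtained from $b$ and $B$ by replacing $\rho$ with $\rho_p$. Then
$B_p\ge B$ near $p$, with equality at $p$.

\emph{Step 3: the case $\rho(p)=R(t_1)$.} Along $Z(y_1,\cdot)$ we have
$u<B_p$ just before $t_1$, so $\partial_t(u-B_p)\ge0$ at $(y_1,t_1)$. On
the other hand $b=1$ at this point. By \eqref{first}, \eqref{bounds} and
$\lambda'\ge0$,
\[
\partial_tu\le\frac{16|v|(|H_X|+|H_Y|)}{\ep^2\lambda^2}
\le\frac{8(\sqrt n+1)}{\ep\lambda^2},\qquad
\partial_tB_p\ge\frac{\beta-2}{\lambda^2}.
\]
This contradicts \eqref{beta}.

\emph{Step 4: the case $\rho(p)<R(t_1)$.} For $y$ near $y_1$ we have
$Z(y,s)\in\cN$ for all $s\in(0,t_1]$. For $s\ge t_0$ this holds because
$\cD$ and $\cN$ are open. For $s\le t_0$ it follows from \eqref{start} and
the continuity of $r\circ Y-R$ up to $t=0$. By \eqref{mono}, all $(y,t)$
near $(y_1,t_1)$ with $t\le t_1$ therefore belong to $\cG$. By the choice
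of $t_1$ and continuity, $u-B_p\le0$ at these points. Hence
\begin{equation}\label{max}
(\partial_t-\Delta)(u-B_p)\ge0\qquad\text{at }(y_1,t_1).
\end{equation}
By \eqref{second}, \eqref{chain} and $\lambda'\ge0$ we have
$(\partial_t-\Delta)u\le C_0\lambda^{-2}u$. By Lemma \ref{support} and
\eqref{chain} we have $(\partial_t-\Delta)\rho_p\ge-(1+nC_1)/\lambda$ at
$(y_1,t_1)$. So at this point
\begin{align*}
(\partial_t-\Delta)b_p
&=\Big(\frac{(\partial_t-\Delta)\rho_p-R'}{\lambda}
+\frac{(R-\rho)\lambda'}{\lambda^2}-\frac{|\nabla\rho_p|^2}{\lambda^2}\Big)b\\
&\ge(\beta-2-nC_1)\lambda^{-2}b\ \ge\ (C_0+1)\lambda^{-2}b .
\end{align*}
Since $m'=(C_0+1)\lambda^{-2}m$ and $u=B>0$, we obtain
$(\partial_t-\Delta)(u-B_p)\le-\lambda^{-2}B<0$. This contradicts
\eqref{max}.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
Let $\Omega\subset M$ be nonempty, open and relatively compact, and let $K$
be a compact neighborhood of $\overline\Omega$. Let $t^*\ge0$ be the
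largest time such that $X=Y$ on $\overline\Omega\times[0,t^*]$. On this set
$Z(y,t)=(y,t,0)$. Suppose that $t^*<T$. Then there is $t'>t^*$ such that
$Z$ is defined on $\overline\Omega\times[0,t']$ and has its base point in
$K$ there. Neither $Z$ nor $t'$ depends on $D$.

Carry out the construction of Section 3 with this $K$ and any $D\ge a+2$. A
point $(x,t,v)$ with $x\in K$, $t>0$ and $|v|<\ep\lambda$ satisfies
$r\circ z\le a+1$. So it lies in $\cN$, together with the radial segment
that joins it to $\Gamma$, and it satisfies $\rho\le a+2\le R(t)$.

Fix $y\in\Omega$. By Lemma \ref{initial} and $\lambda^{-1}=o(1/t)$, we have
$|v|<\ep\lambda$ along $Z(y,t)$ for small $t>0$. As long as this inequality
persists and $t\le t'$, we have $(y,t)\in\cG$. Proposition \ref{barrier}
then gives
\[
8|v|^2/(\ep\lambda)^2\le b\le e^{a+2-D}\le1 .
\]
So the inequality persists on all of $(0,t']$, and $|v|^2\le e^{a+2-D}$
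there. Letting $D\to\infty$, we find that $Z$ maps $\Omega\times[0,t']$
into the zero section. By Lemma \ref{tangent} and continuity, $X=Y$ on
$\overline\Omega\times[0,t']$. This contradicts the choice of $t^*$. Hence
$t^*=T$, and since $\Omega$ is arbitrary the theorem follows.
\end{pf}

Corollary \ref{special} follows from Theorem \ref{main} and Lemma
\ref{complete}. For Corollary \ref{sym}, put
$Y_t=\bar\sigma^{-1}\circ X_t\circ\sigma$ and $s_0=r(\bar\sigma(o))$. Then
$Y_0=X_0$ and $|H_Y|\le\sqrt n\,h(t)\,\omega(r\circ Y+s_0)$. So Theorem
\ref{main} applies with $\sqrt n\,h$ and $\omega(\cdot+s_0)$.

\section{Strong uniqueness theorem}

We now drop the bound on $H_Y$. Its role is taken by the identity
$\partial_t\,d\mu_t=-|H_Y|^2d\mu_t$ for the volume element of $Y_t$. A part
of $M$ that travels far in a short time loses almost all its volume.

\medskip
\begin{pf}[Proof of Theorem \ref{strong}]
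Choose $\delta\le\delta_0$ so that Lemma \ref{dist} applies, with a
constant $\lambda$, on $\{|v|<\delta\}\subset\nu$. Then $E$ maps this set
diffeomorphically onto an open subset of $\bar M\times[0,T]$. Since $X$ is
proper by Lemma \ref{complete}, the image of $\{|v|\le\delta/2\}$ is
closed. Let $\eta$ be smooth and nondecreasing, with $\eta(s)=s$ for
$s\le\delta^2/32$ and $\eta$ constant for $s\ge\delta^2/8$. Then
$\eta\circ f\circ E^{-1}$ extends by this constant to a smooth function $F$
on $\bar M\times[0,T]$. Put $\phi(y,t)=F(Y(y,t),t)$. Since $f\le C\eta(f)$
on $\{|v|<\delta\}$, Lemma \ref{dist} and the chain rule give, on all of
$M\times[0,T]$,
\begin{equation}\label{phi}
(\partial_t-\Delta)\phi\le C\phi,\qquad \phi+|\nabla\phi|\le C,\qquad
|\Delta\phi|\le C(1+|H_Y|).
\end{equation}

By volume comparison, $\int_{\bar M}e^{-\alpha r}<\infty$ for some
$\alpha>0$. Put $w=e^{-\alpha\,r\circ Y}$. Integrating over the tube of
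$X_0$ and using the Jacobian bound of Lemma \ref{dist}, we get
$\int_Mw\,d\mu_0<\infty$. For each $y$ and almost every $t$,
\begin{equation}\label{mass}
\partial_t(w\,d\mu_t)\le(\alpha|H_Y|-|H_Y|^2)\,w\,d\mu_t
\le\tfrac12(\alpha^2-|H_Y|^2)\,w\,d\mu_t .
\end{equation}
Multiply by $e^{-\alpha^2t/2}$ and integrate, first in $t$ and then over
$M$. This gives
\begin{equation}\label{finite}
\sup_{t\le T}\int_Mw\,d\mu_t+\int_0^T\!\!\int_M|H_Y|^2w\,d\mu_t\,dt<\infty .
\end{equation}
So $Q(t)=\int_M\phi^2w\,d\mu_t$ is bounded, and $w\phi\Delta\phi$ is
integrable over space-time. Since $\phi(\cdot,0)=0$, \eqref{phi},
\eqref{mass} and Fubini's theorem give
\[
Q(t)\le\int_0^t\!\!\int_M(2\phi\Delta\phi+C\phi^2)\,w\,d\mu_s\,ds .
\]
Fix a time $s$ at which the inner integrand is integrable. Because $Y_s$ is
complete, there are compactly supported Lipschitz functions
$0\le\chi_j\le1$ with $\chi_j\to1$ and $|\nabla\chi_j|\le1/j$. Integrate by
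parts against $\chi_j$. The term containing $\nabla\chi_j$ is $O(1/j)$, by
\eqref{phi} and \eqref{finite}. Since $|\nabla w|\le\alpha w$, in the limit
\[
\int_M2\phi\Delta\phi\,w\,d\mu_s
\le\int_M\big(-2|\nabla\phi|^2+2\alpha\phi|\nabla\phi|\big)w\,d\mu_s
\le\frac{\alpha^2}2Q(s).
\]
Thus $Q(t)\le C\int_0^tQ$, and $Q\equiv0$. So $(Y(y,t),t)$ always lies in
the image of the zero section. The base point of $E^{-1}(Y(y,t),t)$ is a
map $\pi$ as in Lemma \ref{tangent}, and therefore $X=Y$.
\end{pf}

For a short time, the existence of tubes follows from a condition on $X_0$.

\begin{cor}\label{short}
Let $\bar M$ be complete, with bounded sectional curvature and
$inj(\bar M)>0$. Let $X_0$ be a complete immersion such that, for some
$L>0$,
\begin{equation}\label{arc}
d_{g(0)}(x,x')\le L\,\bar d(X_0(x),X_0(x'))
\quad\text{whenever }\bar d(X_0(x),X_0(x'))\le1/L .
\end{equation}
Let $X$ be a solution from $X_0$ with bounded second fundamental form. Then
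there is $T_1>0$ such that every complete solution from $X_0$ agrees with
$X$ at all times $t\le T_1$ at which it is defined.
\end{cor}

\begin{pf}
Completeness and \eqref{arc} imply that $X_0$ is proper. Suppose that
$E(x,t,v)=E(x',t,v')=(z,t)$, where $|v|,|v'|,t\le\delta$ and $\delta$ is
small. Then $\bar d(X_0(x),X_0(x'))\le C\delta$, and so
$d_{g(t)}(x,x')\le C\delta$. If $x\ne x'$, the function
$\bar d^{\,2}(z,X_t(\cdot))$ is strictly convex along a minimizing
$g(t)$-geodesic from $x$ to $x'$, by Hessian comparison and the bound on
$A_X$. But its derivative vanishes at both ends. Hence $x=x'$, and then
$v=v'$. So Theorem \ref{strong} applies for $t\le T_1=\delta$.
\end{pf}

Under the hypotheses of \cite[Theorem 1.3]{CY}, the initial submanifold is
a graph with uniformly bounded gradient in balls of a uniform radius
\cite[Lemma 7.1]{CY}, which gives \eqref{arc}. A properly embedded solution
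then has bounded second fundamental form for a short time
\cite[Corollary 1.5]{CY}. So the second solution in that theorem may be any
complete solution. We do not know whether Theorem \ref{strong} holds
without the assumption on tubes.

\section{Examples of non-uniqueness}

In this section we prove Theorem \ref{sharp}. We use the standard existence
and regularity theory for uniformly parabolic quasilinear equations in one
space variable \cite{LSU,Li}.

\medskip
\begin{pf}[Proof of Theorem \ref{sharp}(i)]
Set $\omega(s)=\omega(0)$ for $s<0$. Let $\chi$ be a smooth probability
density with compact support in $[0,\infty)$ and $\int|\chi'|\le\frac18$.
Put $q(s)=2\int\chi(\sigma)\,\omega(s-\sigma)^{-1}d\sigma$. Then
\[
2/\omega\le q\le2,\qquad -\tfrac14\le q'\le0,\qquad \int_0^\infty q<\infty .
\]
Let $\psi>0$ solve $\psi'/\psi=1/q$. Give $\mathbb R^3$ the complete metric
$\bar g=ds^2+\psi(s)^2d\theta^2+dz^2$, and let $o$ be the origin. The plane
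$\{z=0\}$ is totally geodesic and has Gauss curvature $-(1-q')/q^2$. Since
$r\ge|s|$, we have $-\omega(r)^2\le\sec\le0$. The graphs $z=u(s,t)$ move by
mean curvature, up to tangential motion, exactly when
\begin{equation}\label{graph}
u_t=\frac{u_{ss}}{1+u_s^2}+\frac{u_s}{q(s)} .
\end{equation}

Replace $(1+u_s^2)^{-1}$ by $\kappa(u_s)$, where
$\kappa:\mathbb R\to[\frac1{100},1]$ is smooth and $\kappa(p)=(1+p^2)^{-1}$
for $|p|\le5$. Solve the resulting equation on $[-j,j]\times[0,T]$ with
\[
u(s,0)=0,\qquad u_s(-j,t)=0,\qquad u(j,t)=e^{-1/t}.
\]
The maximum principle for $u_t$ gives $0\le u_t\le1$. At a fixed time,
$p=u_s$ solves
\[
\kappa(p)\,p_s=u_t-p/q,\qquad p(-j)=0 .
\]
Thus $p\ge0$. Also $p<2q$, because at a first point with $p=2q$ we would
have $p_s\le-1<2q'$. Hence $0\le u_s\le2q\le4$. So $u$ solves
\eqref{graph}, and $|u_{ss}|\le34$.

As $j\to\infty$, a subsequence converges locally smoothly to a solution on
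$\mathbb R\times[0,T]$ with zero initial data and the same bounds. It
satisfies
\[
u(s,t)\ge e^{-1/t}-2\int_s^\infty q ,
\]
so $u(\cdot,t)\not\equiv0$ for every $t>0$. The principal curvatures of the
graph are $u_{ss}(1+u_s^2)^{-3/2}$ and $q^{-1}u_s(1+u_s^2)^{-1/2}$, which
are bounded. Reparametrizing by the flow of the bounded vector field
$-u_su_t(1+u_s^2)^{-1}\partial_s$ makes the velocity normal, and gives the
required solution.
\end{pf}

\begin{pf}[Proof of Theorem \ref{sharp}(ii)]
We describe a convex curve by its curvature $k$ as a function of the
tangent angle $\theta\in(0,\frac\pi2]$. The flow then reads
\begin{equation}\label{k}
k_t=k^2(k_{\theta\theta}+k).
\end{equation}
Put
\[
\Lambda(\theta)=\Big(1+\int_\theta^{\pi/2}
\frac{2\vartheta\,d\vartheta}{\sin^2\vartheta}\Big)^{1/2},\qquad
\Phi=\Lambda\sin\theta .
\]
Since $\Lambda'\sin^2\theta=-\theta/\Lambda$, we have
$\Phi(\Phi''+\Phi)=\Lambda\,(\Lambda'\sin^2\theta)'\le-1$. So for
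$0<t\le1$ the function $\Phi/t$ is a supersolution of \eqref{k}, while
$t^{-1}\sin\theta$ is a subsolution. They agree at $\theta=\frac\pi2$.
Solve \eqref{k} on $[1/j,\frac\pi2]\times[1/j,1]$ with the initial and
boundary values of the subsolution. The two barriers make the equation
locally uniformly parabolic, independently of $j$. A subsequence therefore
converges to a smooth solution on $(0,\frac\pi2]\times(0,1]$ with
\begin{equation}\label{kb}
\frac{\sin\theta}t\le k\le\frac{\Phi(\theta)}t\le\frac Ct,\qquad
k(\tfrac\pi2,t)=\frac1t,\qquad k_\theta(\tfrac\pi2,t)\le0 .
\end{equation}
The last inequality holds because $k$ touches the subsolution at
$\frac\pi2$.

Let $e_1=(\cos\theta,\sin\theta)$ and $e_2=(-\sin\theta,\cos\theta)$. By
\eqref{k}, the system
\[
\gamma_\theta=e_1/k,\qquad \gamma_t=ke_2-k_\theta e_1
\]
is integrable. We may take the first coordinate of $\gamma(\frac\pi2,t)$ to
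be $\log(1/t)$. Since $\Phi\sim\theta\sqrt{2\log(1/\theta)}$ as
$\theta\to0$, we have $\int_0k^{-1}\cos\theta\,d\theta=\infty$. So for
$\theta<\frac\pi2$ the curve is the graph of an increasing, strictly convex
function $u(\cdot,t)$ on $(-\infty,\log(1/t))$, and
\[
u_t=(\arctan u_x)_x .
\]
The oscillation of $u(\cdot,t)$ is
$\int_0^{\pi/2}k^{-1}\sin\theta\,d\theta\le\pi t/2$. The limit
$u(-\infty,t)$ does not depend on $t$, because
$\frac d{dt}\int_{x-1}^xu=\theta(x,t)-\theta(x-1,t)$ tends to $0$ boundedly
as $x\to-\infty$. We normalize this limit to be $0$. By convexity,
\[
0<u\le\frac{\pi t}2,\qquad 0<u_x\le\frac{\pi t}{2(\log(1/t)-x)} .
\]
Extend $u$ by zero to $t\le0$. Near each point of $\mathbb R\times\{0\}$
the extension is a weak solution with bounded gradient, and so it is
smooth.

Let $x(y,t)$ solve $\dot x=-u_xu_t/(1+u_x^2)$ with $x(y,0)=y$. It exists
for a short time. For $t>0$ we have $\dot x=-k\sin\theta$, so by \eqref{kb}
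the trajectory does not escape to $-\infty$. Along it
$\dot\theta=kk_\theta$. By the last inequality in \eqref{kb} and ODE
comparison, $\theta$ never reaches $\frac\pi2$, so $x$ never reaches
$\log(1/t)$. Hence $x(y,t)$ is defined on $\mathbb R\times[0,1]$, and
\[
Y(y,t)=\big(x(y,t),\,u(x(y,t),t)\big)
\]
is a solution with $Y_0(y)=(y,0)$ and $0<|A_Y|=k\le C/t$ for $t>0$.
\end{pf}

\end{document}
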